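# A short proof of the GDoF of the symmetric $K$-user interference channel under finite precision CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoodi and Jafar determined the generalized degrees of freedom (GDoF) of the symmetric $K$-user interference channel when the transmitters know the channel only to finite precision. Their converse passes to an integer-valued deterministic channel and counts aligned image sets. We give a self-contained proof that stays on the Gaussian channel. It rests on one entropy inequality, proved by comparing two output entropies with the same potential of the input. Real and complex channels and all interference strengths are treated together.

## 1. The theorem

Let $\mathbb F=\mathbb R$ and $\beta=\frac12$, or $\mathbb F=\mathbb C$ and $\beta=1$. Logarithms are natural, and complex Gaussians are circularly symmetric. Fix $K\ge2$ and $\alpha\ge0$. For $P\ge e$ put $L=\beta\log P$. The channel is

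$$Y_k(t)=P^{1/2}G_{kk}(t)X_k(t)+P^{\alpha/2}\sum_{l\ne k}G_{kl}(t)X_l(t)+Z_k(t),\qquad 1\le k\le K,\quad 1\le t\le n.$$

A symbol without a time index denotes the whole block, and $G$ denotes all the coefficients. The assumptions are those of [1].

* The codeword $X_k$ is a function of a uniform message $W_k$, and $\mathbb E\|X_k\|^2\le n$.
* The $Z_k(t)$ are i.i.d. standard Gaussian. The $K$ messages, the noise and $G$ are mutually independent. The receivers know $G$.
* $0<\Delta_1\le |G_{kl}(t)|\le\Delta_2<\infty$.
* Any $j$ real coordinates of $G$ have a joint density bounded by $f_{\max}^{\,j}$.

The last bound is also imposed on conditional densities in [1], which we do not need. The coefficients need not be independent, identically distributed or ergodic. Constants in $O(\cdot)$ depend only on $K,\alpha,\Delta_1,\Delta_2,f_{\max}$.

Let $C_\Sigma(P)$ be the sum capacity. The GDoF per user is $\lim_{P\to\infty}C_\Sigma(P)/(KL)$.

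**Theorem** (GDoF formula due to Davoodi and Jafar [1]). *The GDoF per user equals*

$$d=\begin{cases}1-\alpha,&0\le\alpha\le\frac12,\\[2pt] \dfrac{K-2-(K-3)\alpha}{K-1},&\frac12<\alpha\le\frac K{K+1},\\[6pt] 1-\frac{K-1}{K}\alpha,&\frac K{K+1}<\alpha\le1,\\[2pt] \alpha/K,&1<\alpha\le K,\\[2pt] 1,&\alpha>K.\end{cases}$$

*More precisely, all users can simultaneously achieve the rate $dL-O(1)$, and*

$$C_\Sigma(P)\le KdL+(K-1)\log\log P+O(1).$$

Put $p=(1-\alpha)^+$ and $r=(2\alpha-1)^+$. The five cases combine into

$$d=\min\Big\{1,\ \ p+\frac\alpha K,\ \ p+\frac r{K-1}\Big\}.\tag{1}$$

Note also that $\max(1,\alpha)=\alpha+p$ and $\max(\alpha,1-\alpha)\le p+r$.

We use only textbook facts: the basic rules for entropy, the inequalities of Fano, Jensen, Chebyshev and Cauchy–Schwarz, Gibbs' inequality $h(V)\le-\mathbb E\log q(V)$ for any density $q$, and the Gaussian maximum-entropy bound

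$$h(V)\le n\beta\log(\pi e v/\beta)\qquad\text{if } V\in\mathbb F^n,\ \ \mathbb E\|V\|^2\le nv.\tag{2}$$

## 2. Previous proofs and what is new

The case $K=2$ is due to Etkin, Tse and Wang [5], and the range $\alpha\le\frac12$ is covered by Geng et al. [6]. The difficulty in general is to show that signals cannot occupy much less entropy at one receiver than at another, beyond what the link strengths explain. Lapidoth, Shamai and Wigger [7] proved such a comparison with the loss of a factor $2$. Davoodi and Jafar [2] removed the loss by the method of aligned image sets.

To my knowledge, every previous proof of the theorem uses that method. It has four steps.

1. Replace the channel by a noiseless one with integer inputs and a peak constraint, and show that the replacement costs no GDoF.
2. Select a map that makes the inputs a function of one output.
3. Bound the probability that two codewords have the same rounded image at the other receiver.
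4. Sum over the integer outputs to bound the expected size of an aligned image set.

In [1], step 1 and a further entropy comparison are imported from [2]. Steps 3 and 4 are carried out separately for the real case, the complex case and $\alpha>1$. The later multi-antenna paper [3], written for real channels, organizes the converse around a single lemma, but still uses the deterministic model and aligned image sets. The general sum-set inequalities of [4] rest on the same method.

**What is new** is the lemma of Section 3 and its proof, which replace this machinery. Steps 1 and 2 disappear. The work of steps 3 and 4 is done by a convolution of two Gaussians and one elementary integral. The lemma needs no power constraint on the input, so no truncation or rounding occurs. It also needs only an entropy bound on the fading in place of a density bound. Section 6 records two consequences of this.

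**What is borrowed.** Averaging a potential over random projections goes back to Kaufman [8]. Our kernel is a product over time of a smooth version of the kernel used for dimension profiles by Falconer and Howroyd [9] and Falconer [10]. The lemma can be viewed as an entropy analogue of the covering estimates in [10]. Bounding output entropy with a well-chosen test density is the duality method, as in Lapidoth and Moser [11]. The telescoping and cyclic sums in Section 4 follow [1, 3], and the auxiliary signal there is the genie of [5]. The coding scheme is Han–Kobayashi rate splitting [12] with the power split of [1, 5]. No result from these papers is assumed.

## 3. The entropy inequality

For $g,s\in\mathbb F^m$ write $g\cdot s=\sum_jg_js_j$. For sequences $A,S\in(\mathbb F^m)^n$ write $A\cdot S=(A_t\cdot S_t)_{t\le n}$. Let $\varphi(z)=(\beta/\pi)^\beta e^{-\beta|z|^2}$ be the standard Gaussian density on $\mathbb F$, and let $\gamma$ be the standard Gaussian density on $(\mathbb F^m)^n$. A Gaussian density of variance $v$ on $\mathbb F$ is everywhere at most $v^{-\beta}$.

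If $B\in(\mathbb F^m)^n$ has density $f$ and finite second moment, its relative entropy with respect to $\gamma$ is

$$D=\mathbb E\log\frac{f(B)}{\gamma(B)}=-h(B)+\beta\,\mathbb E\|B\|^2+\beta mn\log\frac\pi\beta\ \ge0.\tag{3}$$

**Lemma.** *Let $S,A,B$ be random elements of $(\mathbb F^m)^n$ and let $Z$ be standard Gaussian in $\mathbb F^n$, with $S$, $(A,B)$ and $Z$ independent. Suppose that $S$ takes finitely many values, $\mathbb E\|A\|^2\le n\mu$, and $B$ is as above with $D<\infty$. Then for all $\lambda\ge1$ and $0<\varepsilon\le1$,*

$$h(\sqrt\lambda\,A\cdot S+Z\mid A)\le(1+\varepsilon)\big[h(B\cdot S+Z\mid B)+D\big]+n\Big[\beta\log\lambda+\log\frac4\varepsilon+2\log(2+\mu)\Big].$$

*Proof.* Let $S'$ be a copy of $S$ independent of everything else, and let $\mathbb E'$ denote the average over $S'$ alone. Define

$$\delta_t=S_t-S'_t,\qquad w=\prod_{t=1}^n(1+\|\delta_t\|^2)^{-\beta},\qquad \Phi=-\mathbb E\log\mathbb E'w.$$

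We compare both entropies with $\Phi$.

**Lower bound.** The conditional density of $B\cdot S+Z$ given $B$, evaluated at $B\cdot S+Z$ itself, equals $\psi(B)$, where

$$\psi(g)=\mathbb E'\prod_t\varphi(Z_t+g_t\cdot\delta_t).$$

Fix $(S,Z)$ and average over $B$. By Jensen's inequality,

$$\mathbb E_B\log\psi(B)=D+\mathbb E_B\log\frac{\psi(B)\gamma(B)}{f(B)}\le D+\log\int\psi\gamma .$$

Fix $S'$ as well. When $g$ has density $\gamma$, the variables $g_t\cdot\delta_t$ are independent centered Gaussians of variances $\|\delta_t\|^2$. The mean of $\varphi(Z_t+g_t\cdot\delta_t)$ is therefore the Gaussian density of variance $1+\|\delta_t\|^2$ at $Z_t$, which is at most $(1+\|\delta_t\|^2)^{-\beta}$. Hence $\int\psi\gamma\le\mathbb E'w$. Averaging over $(S,Z)$ gives

$$h(B\cdot S+Z\mid B)=-\mathbb E\log\psi(B)\ge\Phi-D.\tag{4}$$

**Upper bound.** Let $N=\int_{\mathbb F}(1+|u|^2)^{-\beta(1+\varepsilon)}\,du$. Then $N\le4/\varepsilon$, because $N=\pi/\varepsilon$ over $\mathbb C$ and $N\le2+2/\varepsilon$ over $\mathbb R$. For each value of $A$, the function

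$$q(u\mid A)=(N\lambda^\beta)^{-n}\;\mathbb E'\prod_t\Big(1+\big|u_t/\sqrt\lambda-A_t\cdot S'_t\big|^2\Big)^{-\beta(1+\varepsilon)}$$

is a probability density on $\mathbb F^n$. We evaluate it at $U=\sqrt\lambda\,A\cdot S+Z$. Put $M_t=1+|Z_t|^2+\|A_t\|^2$. By Cauchy–Schwarz and $\lambda\ge1$,

$$1+\big|U_t/\sqrt\lambda-A_t\cdot S'_t\big|^2=1+\big|Z_t/\sqrt\lambda+A_t\cdot\delta_t\big|^2\le M_t\,(1+\|\delta_t\|^2).$$

The factor $M_t$ does not involve $S'$. Also $\beta(1+\varepsilon)\le2$, and $\mathbb E'w^{1+\varepsilon}\ge(\mathbb E'w)^{1+\varepsilon}$ by Jensen. Thus

$$q(U\mid A)\ge(N\lambda^\beta)^{-n}\,(\mathbb E'w)^{1+\varepsilon}\prod_tM_t^{-2}.$$

By concavity, $\sum_t\mathbb E\log M_t\le n\log(2+\mu)$. Gibbs' inequality now gives

$$h(U\mid A)\le-\mathbb E\log q(U\mid A)\le(1+\varepsilon)\Phi+n\Big[\beta\log\lambda+\log\frac4\varepsilon+2\log(2+\mu)\Big].\tag{5}$$

Substituting (4) into (5) proves the lemma. $\square$

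## 4. The converse

Take codes of rates $R_1,\dots,R_K$ whose error probability tends to zero, and let $n$ be large. Write $\ell=\log\log P$ and

$$a_k=h(Y_k\mid W_1,\dots,W_{k-1},G),\qquad b_k=h(Y_k\mid W_1,\dots,W_k,G).$$

Fano's inequality and the independence of the messages give

$$nR_k\le I(W_k;Y_k\mid W_1,\dots,W_{k-1},G)+o(n)=a_k-b_k+o(n).\tag{6}$$

Conditioning on a message just deletes that user's term from $Y_k$. Hence $b_K=h(Z_K)>0$, and (2) gives

$$a_1\le n(\alpha+p)L+O(n),\qquad a_K\le nL+O(n),\qquad b_k\le n\alpha L+O(n).\tag{7}$$

**Comparing consecutive receivers.** For $k<K$, both $a_{k+1}$ and $b_k$ involve only the users $l>k$. Apply the lemma with $\lambda=P^p$, $\varepsilon=1/\log P$ and

$$S_t=\big(P^{\alpha/2}X_l(t)\big)_{l>k},\qquad B_t=\big(G_{kl}(t)\big)_{l>k},$$

$$A_t=P^{-p/2}\big(P^{(1-\alpha)/2}G_{k+1,k+1}(t),\ G_{k+1,k+2}(t),\ \dots,\ G_{k+1,K}(t)\big).$$

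The two entropies in the lemma are then $a_{k+1}$ and $b_k$. Every entry of $A_t$ has modulus at most $\Delta_2$, so we may take $\mu=K\Delta_2^2$. The density bound gives $h(B)\ge-2\beta(K-k)n\log f_{\max}$, so $D=O(n)$ by (3). Finally, $\varepsilon b_k=O(n)$ by (7). Therefore

$$a_{k+1}\le b_k+n(pL+\ell)+O(n).$$

Adding the first $j$ inequalities (6), we obtain

$$n(R_1+\dots+R_j)\le a_1-b_j+(j-1)\,n(pL+\ell)+O(n),\qquad 1\le j\le K.\tag{8}$$

The assumptions are invariant under relabelling the users, so (6)–(8) hold for every labelling. We now derive the three terms of (1).

**First term.** By (6) and (7), $R_K\le L+O(1)$. By relabelling,

$$\sum_kR_k\le KL+O(1).\tag{9}$$

**Second term.** Take $j=K$ in (8) and use (7):

$$\sum_kR_k\le(\alpha+Kp)L+(K-1)\ell+O(1).\tag{10}$$

**Third term.** With indices modulo $K$ and products taken at each time, put

$$Q_k=P^{\alpha/2}G_{k-1,k}X_k+Z_{k-1},\qquad s_k=h(Q_k\mid G).$$

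Then $b_{K-1}=s_K$. The chain rule gives

$$a_1=s_1+h(Y_1\mid Q_1,G)-h(Q_1\mid Y_1,G).$$

The last entropy is at least $h(Q_1\mid Y_1,G,W_1)=h(Z_K)>0$. To bound the middle one, observe that

$$Y_1-P^{(1-\alpha)/2}\frac{G_{11}}{G_{K1}}Q_1=P^{\alpha/2}\sum_{l\ne1}G_{1l}X_l+Z_1-P^{(1-\alpha)/2}\frac{G_{11}}{G_{K1}}Z_K.$$

This has average power $O(P^{\alpha}+P^{1-\alpha})=O(P^{p+r})$. By (2),

$$a_1\le s_1+n(p+r)L+O(n).$$

Now (8) with $j=K-1$ yields

$$n(R_1+\dots+R_{K-1})\le s_1-s_K+n\big[(K-1)p+r\big]L+n(K-2)\ell+O(n).$$

Sum this over the $K$ cyclic relabellings. The terms $s_k$ cancel, and each rate appears $K-1$ times. Since $K(K-2)\le(K-1)^2$,

$$\sum_kR_k\le K\Big(p+\frac r{K-1}\Big)L+(K-1)\ell+O(1).\tag{11}$$

By (1), the bounds (9)–(11) give $C_\Sigma(P)\le KdL+(K-1)\ell+O(1)$. $\square$

## 5. Achievability

One scheme covers all $\alpha$. We include its error analysis because the fading need not be ergodic.

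**The code.** Put $c=d-p$. By (1),

$$0\le c\le1,\qquad Kc\le\alpha,\qquad (K-1)c\le r.$$

User $k$ splits its message into a common stream $U_k$ of *load* $c$ and a private stream $V_k$ of load $p$. A stream of load $x$ has rate $\rho=(xL-C)^+$ and $\lceil e^{n\rho}\rceil$ codewords, where the constant $C>0$ is chosen below. Call the stream *active* if $\rho>0$. An inactive stream has one codeword and cannot be decoded wrongly.

Draw all codeword entries independently as centered Gaussians of variance $\frac14$, and send

$$X_k=U_k+P^{-\alpha/2}V_k.$$

Receiver $k$ jointly decodes $U_1,\dots,U_K$ and $V_k$. Say that a stream has *strength* $\sigma$ if it arrives multiplied by $P^{\sigma/2}$. Thus $U_k$ has strength $1$, each other $U_l$ has strength $\alpha$, and $V_k$ has strength $1-\alpha$.

**Claim.** *In any nonempty set $E$ of active streams decoded by receiver $k$, the total load is at most the largest strength $\sigma(E)$.*

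Suppose first that $\alpha\le1$.

* If $U_k\in E$, the load is at most $Kc+p\le1$.
* If $U_k\notin E$ but another $U_l\in E$, then $c>0$, so $\alpha>\frac12$. The load is at most $(K-1)c+p\le r+p=\alpha$.
* Otherwise $E=\{V_k\}$, with load $1-\alpha$.

If $\alpha>1$, then $V_k$ is inactive. The set $\{U_k\}$ has load $c\le1$. Every other $E$ contains a stream of strength $\alpha$ and has load at most $Kc\le\alpha$. This proves the claim.

**Decoding.** Let $\nu=1+K\Delta_2^2$. For each candidate tuple of codewords, the receiver subtracts its contribution from $Y_k$. It accepts the tuple if the residual has squared norm at most $2n\nu$. Decoding succeeds if the true tuple is the only one accepted. Fix $G$ and the messages.

The residual of the true tuple is $Z_k+\sum_{l\ne k}G_{kl}V_l$. Its coordinates are independent centered Gaussians of variance at most $\nu$. By Chebyshev's inequality it is accepted with probability $1-O(1/n)$.

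Consider a candidate that is wrong exactly on a nonempty set $E$. Condition on everything except its wrong codeword in one strongest stream of $E$. The residual then has independent Gaussian coordinates of variance at least $\Delta_1^2P^{\sigma(E)}/4$, so its density is at most $(4/\Delta_1^2)^{\beta n}e^{-n\sigma(E)L}$. The acceptance ball has volume at most $(2\pi e\nu/\beta)^{\beta n}$, by (2) applied to the uniform law on it. The candidate is therefore accepted with probability at most

$$e^{-n(\sigma(E)L-C_0)},\qquad\text{where } C_0=\beta\log\frac{8\pi e\nu}{\beta\Delta_1^2}>0.$$

By the claim there are at most $e^{n(\sigma(E)L-C)}$ such candidates. Take $C=C_0+1$. Summing over $E$, the probability that some wrong tuple is accepted is at most $2^{K+1}e^{-n}$.

The entries of $X_k$ have variance at most $\frac12$, so $\|X_k\|^2>n$ with probability $O(1/n)$. In that event send $0$ instead and count an error.

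All these estimates are uniform in $G$. Averaging over $G$ and the messages, we obtain deterministic codes that satisfy the power constraint and have vanishing error probability. Each user has rate at least $dL-2C$. This completes the proof of the theorem. $\square$

## 6. Two by-products

Neither statement below is needed for the theorem.

**An entropy bound suffices.** The density bound was used only to obtain $h(B)\ge-O(n)$ for subcollections $B$ of $G$. This already follows from $h(G)\ge-O(n)$, by subadditivity of entropy and (2) applied to the remaining coefficients. So the theorem remains true with the density bound replaced by $h(G)\ge-O(n)$.

**The broadcast channel.** Lapidoth, Shamai and Wigger [7] conjectured that the two-user multi-antenna broadcast channel has only one degree of freedom under imprecise channel knowledge. Their hypotheses were finite second moments and a conditional differential entropy rate greater than $-\infty$. The conjecture is proved in [2] for bounded coefficients with bounded densities. The lemma gives it under the original hypotheses.

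**Corollary.** *Let $Y_1=A\cdot X+Z_1$ and $Y_2=B\cdot X+Z_2$, with standard Gaussian noises. Let $X\in(\mathbb F^m)^n$ be a function of the messages $W_1,W_2$ and side information $T$, with $\mathbb E\|X\|^2\le nP$. Suppose that $W_1$, $W_2$, the noise and $(A,B,T)$ are independent, and that the receivers know $(A,B,T)$. Suppose that for some constant $\mu$ and all large $n$,*

$$\mathbb E\|A\|^2\le n\mu,\qquad \mathbb E\|B\|^2\le n\mu,\qquad h(B\mid T)\ge-n\mu.$$

*Then every achievable rate pair satisfies $R_1+R_2\le L+\log\log P+O(1)$, where the constant depends only on $m$ and $\mu$.*

*Proof.* By Fano's inequality and $h(Z_1)>0$,

$$n(R_1+R_2)\le h(Y_1\mid W_2,A,T)+h(Y_2\mid B,T)-h(Y_2\mid W_2,B,T)+o(n).$$

Apply the lemma conditionally on $(W_2,T)$, with $S=X$, $\lambda=1$ and $\varepsilon=1/\log P$, and then average. By (3) and the concavity of the logarithm,

$$h(Y_1\mid W_2,A,T)\le(1+\varepsilon)\,h(Y_2\mid W_2,B,T)+n\ell+O(n).$$

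Hence $n(R_1+R_2)\le(1+\varepsilon)h(Y_2\mid B,T)+n\ell+O(n)$. Finally, apply (2) at each time, followed by $\log(1+xy)\le\log(1+x)+\log(1+y)$ and Jensen's inequality:

$$h(Y_2\mid B,T)\le\beta\sum_t\mathbb E\log\Big(1+\|B_t\|^2\,\mathbb E\big[\|X_t\|^2\mid T\big]\Big)+O(n)\le nL+O(n).$$

Since $\varepsilon L=\beta$, the corollary follows. $\square$

## References

[1] A. Gholami Davoodi and S. A. Jafar, "Generalized degrees of freedom of the symmetric $K$-user interference channel under finite precision CSIT," *IEEE Trans. Inf. Theory* 63 (2017). arXiv:1601.06463. Descriptions of its proof refer to the arXiv version.

[2] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory* 62 (2016). arXiv:1403.1541.

[3] A. Gholami Davoodi and S. A. Jafar, "$K$-user symmetric $M\times N$ MIMO interference channel under finite precision CSIT: A GDoF perspective," arXiv:1711.00044.

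[4] A. Gholami Davoodi and S. A. Jafar, "Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds," arXiv:1703.01168.

[5] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory* 54 (2008), 5534–5562.

[6] C. Geng, N. Naderializadeh, A. S. Avestimehr and S. A. Jafar, "On the optimality of treating interference as noise," *IEEE Trans. Inf. Theory* 61 (2015), 1753–1767.

[7] A. Lapidoth, S. Shamai and M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," *Proc. 43rd Allerton Conference*, 2005. arXiv:cs/0605079.

[8] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika* 15 (1968), 153–155.

[9] K. J. Falconer and J. D. Howroyd, "Packing dimensions of projections and dimension profiles," *Math. Proc. Cambridge Philos. Soc.* 121 (1997), 269–286.

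[10] K. J. Falconer, "A capacity approach to box and packing dimensions of projections of sets and exceptional directions," arXiv:1901.11014.

[11] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49 (2003), 2426–2467.

[12] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory* 27 (1981), 49–60.
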